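\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathbf{so}}
\newcommand{\gl}{\mathbf{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[On Wilking's cones]{A short proof of the
Gururaja--Maity--Seshadri theorems on Wilking's cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gururaja, Maity and Seshadri proved that Wilking's Ricci flow invariant
curvature conditions imply nonnegative isotropic curvature, and that
each of them either survives connected sums or forces the normalized
Ricci flow to converge. We give shorter proofs. The first result is read
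off from the leading coefficient of a quadratic polynomial. The connected
sum construction follows from an exact identity: for a suitable $a>0$,
if $g$ and $u^2g$ satisfy the condition, then so does
$(1+u^a)^{2/a}g$. No differential inequality has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

Wilking \cite{wil} attached a Ricci flow invariant curvature condition to
every subset of $\so(n,\C)$ or $\gl(n,\C)$ that is invariant under the
adjoint action. Gururaja, Maity and Seshadri \cite{gms} proved two
structure theorems about these conditions. This note gives simpler proofs
of both.

Write $(\ ,\ )$ for the standard complex bilinear form on $\C^n$, and
identify $z\wedge w$ with the map $x\mapsto (z,x)w-(w,x)z$ in
$\so(n,\C)$. Matrices carry the Hermitian product
$\langle X,Y\rangle=\frac12\tr(XY^*)$. A self-adjoint endomorphism $R$ of
$\so(n)$, extended complex linearly, defines
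\[
K_R(X)=\langle RX,X\rangle ,\qquad X\in\so(n,\C).
\]
A set $S\subset\so(n,\C)$ is called \emph{invariant} if it is preserved
by conjugation with $SO(n,\C)$. Its Wilking cone is
$C(S)=\{R: K_R\ge0 \text{ on } S\}$. The K\"ahler cones $C^K(S)$ are
defined in the same way from $\mathbf u(n)$, $\gl(n,\C)$ and $GL(n,\C)$.
Nonnegative isotropic curvature and nonnegative orthogonal bisectional
curvature correspond, respectively, to
\begin{align*}
S_0&=\{N\in\so(n,\C): \rank N=2,\ N^2=0\},\\
S_1&=\{N\in\gl(n,\C): \rank N=1,\ N^2=0\}.
\end{align*}

\begin{thm}\label{one}
{\rm(i)} If an invariant set $S$ spans $\so(n,\C)$, $n\ge4$, then
$C(S)\subset C(S_0)$. (For $n\ge5$, every invariant set with a nonzero
element spans.)

{\rm(ii)} If an invariant set $S\subset\gl(n,\C)$ contains a non-scalar
matrix, then $C^K(S)\subset C^K(S_1)$.

In either case, if $K_R$ vanishes on $S$, then it vanishes on $S_0$,
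respectively $S_1$.
\end{thm}

For a Riemannian metric $g$ we write $K_g=K_R$, where $R$ is the curvature
operator in an orthonormal frame, normalized so that $R=I$ on the unit
sphere. The metric has \emph{positive $S$-curvature} if $K_g(X)>0$ for all
nonzero $X\in S$, at every point and in every frame. (On oriented
manifolds one may allow only positive frames; the proofs are the same.)
Call a nonzero element of $\so(n,\C)$ \emph{axial} if it equals
$e\wedge u$ with $e\in\R^n$, $u\in\C^n$ and $(e,u)=0$. A \emph{cone} in
$\so(n,\C)$ is a set preserved by all complex scalars.

\begin{thm}\label{two}
Let $S\subset\so(n,\C)$ be invariant, $n\ge3$.

{\rm(i)} Suppose that $S$ has no axial element and that $S\cup\{0\}$ is a
closed cone. If $M_1$ and $M_2$ carry metrics of positive $S$-curvature,
then so does $M_1\#M_2$.

{\rm(ii)} Suppose that $S$ has an axial element. Let $(M,g)$ be compact
and connected, with positive $S$-curvature and universal cover
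$\widetilde M$. Then at least one of the following is true.
\begin{enumerate}
\item The normalized Ricci flow of $g$ converges to a metric of constant
positive sectional curvature.
\item $\widetilde M$ is K\"ahler, and the normalized Ricci flow converges
on it to a metric of constant positive holomorphic sectional curvature.
\item $\widetilde M$ is a symmetric space of rank one.
\end{enumerate}
If $S\cup\{0\}$ is a closed cone, then {\rm(1)} holds.
\end{thm}

For $n=2$, part (i) is vacuous and part (ii) is Hamilton's theorem on
surfaces \cite{ham2}.

These are Theorems 1.1 and 1.2 of the arXiv version of \cite{gms}, with
three points made explicit: the nondegeneracy of $S$ in Theorem
\ref{one}, the word ``cone'' in Theorem \ref{two}(i), and the universal
cover in Theorem \ref{two}(ii). All three are used tacitly in the proofs
there, and the statements are false without them; see Remarks \ref{r1},
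\ref{r3} and \ref{r4}. The trichotomy in (ii) needs no closedness
assumption.

In \cite{gms}, Theorem \ref{one} is proved by degenerating to a nilpotent
orbit and then using the theory of the minimal nilpotent orbit, or Jordan
forms in the K\"ahler case. We treat both cases at once by conjugating
with $I+tN$. The matrix identity involved is the familiar extremality of
long root elements.

The main simplification concerns connected sums. Following Micallef and
Wang \cite{mw}, the authors of \cite{gms} estimate the curvature
components of a radial conformal change and then build a solution of a
differential inequality. Hoelzel \cite{hoe} obtains the result from a
general surgery theorem, proved by bending a hypersurface in the manner of
Gromov and Lawson. We also open the manifold conformally into a cylinder,
with a profile close to the logistic one of \cite{gms}. But positivity
along the neck comes from Lemma \ref{add}, which says that small powers of
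conformal factors can be added. Its model is the linearity of the
conformal Laplacian. Passing to a power of the conformal factor is a
standard device in fully nonlinear conformal geometry, see \cite{gv}, but
I have not found the lemma in the literature.

Theorem \ref{two}(ii) includes Brendle's convergence theorem \cite{bre1}
as a special case, and like \cite{gms} we quote that theorem. For closed
cones only Witt's theorem has to be added. For other sets we follow, as
\cite{gms} does, the holonomy argument of Brendle and Schoen \cite{bs}.
The savings in this part are more modest. The computations with frames
disappear, an average over $SO(n)$ replaces the use of Theorem \ref{one}
and of the evolution of scalar curvature, and a single root replaces the
cited results on higher rank symmetric spaces.

\medskip
\noindent{\bf Note:} According to \cite{gms}, Wilking also knew Theorem
\ref{one}. As I recall it, the journal version of \cite{gms} already
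states the dichotomy with conclusion (1) alone, under a closedness
assumption on $S\cup\{0\}$. I claim no novelty for that sharpening.

\section{The weakest invariant conditions}

This section contains the proof of Theorem \ref{one}.

\begin{proof}[Proof of Theorem \ref{one}]
Fix $N\in S_0$ in case (i) and $N\in S_1$ in case (ii). For every $X$ in
the Lie algebra,
\begin{equation}\label{ext}
NXN=c\,\tr(XN)\,N ,
\end{equation}
with $c=\frac12$ in case (i) and $c=1$ in case (ii). For a matrix $N$ of
rank one this is clear. If $N\in S_0$, then $N=z\wedge w$ for some $z,w$.
Since $(z,Xz)=(w,Xw)=0$ and $(w,Xz)=-(z,Xw)$, we get $NXN=(z,Xw)N$ and
$\tr(XN)=2(z,Xw)$.

The span of $S$ is invariant, hence an ideal. In case (i) it is all of
$\so(n,\C)$; for $n\ge5$ this is automatic when it is nonzero, by
simplicity. In case (ii) it contains $\mathbf{sl}(n,\C)$. In both cases it
contains $N^*$. Since $\tr(N^*N)>0$, some $X\in S$ has $\tr(XN)\ne0$.

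As $N^2=0$, the matrix $I+tN=\exp(tN)$ lies in the group and has inverse
$I-tN$. By \eqref{ext}, for every $t\in\R$ the set $S$ contains
\[
X_t=(I+tN)X(I-tN)=X+t[N,X]-t^2c\,\tr(XN)\,N .
\]
If $K_R\ge0$ on $S$, it follows that
\[
c^2|\tr(XN)|^2K_R(N)=\lim_{t\to\infty}t^{-4}K_R(X_t)\ge0 .
\]
This proves both inclusions. For the last assertion, apply them to $R$ and
to $-R$.
\end{proof}

\begin{rem}\label{r1}
The hypotheses on $S$ are necessary. If they fail, the orthogonal
complement of the span of $S$ is an ideal that meets $S_0$, respectively
$S_1$. Minus the projection onto this ideal is then a counterexample.
\end{rem}

\section{Positive $S$-curvature on connected sums}

Here we prove Theorem \ref{two}(i), so $S$ is assumed to satisfy its
hypotheses. The elements of $S$ of norm one form a compact set. Hence
positive $S$-curvature is preserved by $C^2$-small perturbations of the
metric on a compact set.

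For $X\in\so(n,\C)$ and $v\in\R^n$ put
\[
Q(X,v)=|X|^2|v|^2-|Xv|^2 .
\]
If $|v|=1$, there is an orthogonal decomposition $X=v\wedge Xv+X'$ with
$X'v=0$, and $Q(X,v)=|X'|^2$. This is the value on $X$ of the curvature of
the unit cylinder $\R\times S^{n-1}$ with axis $v$. For $X\neq0$ it
vanishes only if $X$ is axial. So the cylinder has positive $S$-curvature,
and by compactness there is $a>0$ with
\begin{equation}\label{gap}
Q(X,v)\ \ge\ a|X|^2|v|^2\ \ge\ a|Xv|^2
\qquad (X\in S,\ v\in\R^n).
\end{equation}

\begin{lem}\label{add}
Let $u$ be a smooth positive function. If $g$ and $u^2g$ have positive
$S$-curvature, then so does $(1+u^a)^{2/a}g$.
\end{lem}

\begin{proof}
Fix a $g$-orthonormal frame, and rescale it for each conformal metric. By
the standard formula \cite[1.159]{bes}, the curvature operator of
$e^{2f}g$ is
\[
X\mapsto e^{-2f}(RX-AX-XA),\qquad
A=\nabla^2f-df\otimes df+\tfrac12|\nabla f|^2I .
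\]
As $A$ is real symmetric and $X$ is skew,
$\langle AX+XA,X\rangle=\tr(X^*XA)$. Therefore
\begin{equation}\label{conf}
e^{2f}K_{e^{2f}g}(X)=K_g(X)-\tr(X^*X\,\nabla^2f)-Q(X,\nabla f).
\end{equation}
Put $f=\log u$, $F=\frac1a\log(1+u^a)$ and
$\theta=u^a/(1+u^a)\in(0,1)$. Then
\[
\nabla F=\theta\,\nabla f,\qquad
\nabla^2F=\theta\,\nabla^2f+a\theta(1-\theta)\,df\otimes df .
\]
Write \eqref{conf} for $F$ and subtract $\theta$ times \eqref{conf} for
$f$. The terms containing $\nabla^2f$ cancel, leaving
\begin{equation}\label{key}
\begin{split}
e^{2F}K_{e^{2F}g}(X)={}&(1-\theta)K_g(X)+\theta\,u^2K_{u^2g}(X)\\
&+\theta(1-\theta)\bigl(Q(X,\nabla f)-a|X\nabla f|^2\bigr).
\end{split}
\end{equation}
For nonzero $X\in S$ the first two terms on the right are positive, and
the third is nonnegative by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(i)]
Let $(M,g)$ be either summand, let $r$ be the distance from a point
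$p\in M$, and put $t=-\log r$. In geodesic polar coordinates
$g=dr^2+r^2h_r$, where the metrics $h_r$ on $S^{n-1}$ depend smoothly on
$r\ge0$ and $h_0$ is the unit round metric. Thus
\[
r^{-2}g=dt^2+h_{e^{-t}}
\]
converges with all derivatives to the cylinder $dt^2+h_0$ as $t\to\infty$.
In particular $r^{-2}g$ has positive $S$-curvature on $\{0<r\le\delta\}$
for some $\delta>0$ below the injectivity radius at $p$.

Choose a smooth function $\chi:M\to[0,1]$, supported in $\{r<\delta\}$ and
equal to $1$ on $\{r\le\delta/2\}$. On $M\setminus\{p\}$ define
\[
g_\eps=\bigl(1+\chi\cdot(\eps/r)^a\bigr)^{2/a}g .
\]
On $\{0<r\le\delta/2\}$ this metric has positive $S$-curvature for every
$\eps>0$, by Lemma \ref{add} with $u=\eps/r$. On the compact annulus
$\{\delta/2\le r\le\delta\}$ it tends to $g$ in $C^2$ as $\eps\to0$.
Elsewhere it equals $g$. So we can fix one $\eps>0$ for which $g_\eps$ has
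positive $S$-curvature on both punctured summands.

Near $p$ we have $g_\eps=(e^{-at}+\eps^a)^{2/a}\,r^{-2}g$. As
$t\to\infty$, this converges with all derivatives to the cylinder
$g_\infty=\eps^2(dt^2+h_0)$. Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$
on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. For large $T$, the metric
\[
\bigl(1-\psi(t-T)\bigr)g_\eps+\psi(t-T)\,g_\infty
\]
is as $C^2$-close to $g_\infty$ on $\{t\ge T\}$ as we wish, so it has
positive $S$-curvature. It equals $g_\eps$ for $t\le T$ and $g_\infty$ for
$t\ge T+1$. Both summands now end in round cylinders of radius $\eps$. Cut
them at $t=T+2$ and identify the boundary spheres by an isometry.
\end{proof}

\begin{rem}
The summands need not be compact, and their metrics change only near one
point. Also, \eqref{key} is an identity of curvature operators. The proof
therefore applies to any open convex $O(n)$-invariant cone of curvature
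operators that contains the operator $R_0$ of the cylinder: choose $a>0$
so that $(1+a)R_0-aI$ lies in the cone. This recovers the connected sum
case of \cite[Theorem A]{hoe}.
\end{rem}

\section{Convergence of the normalized flow}

It remains to prove Theorem \ref{two}(ii). For $j=0,1,2$, let $\Sigma_j$
be the set of nonzero $z\wedge w$ such that $(\ ,\ )$ has rank $j$ on the
plane spanned by $z$ and $w$. Then $\Sigma_0=S_0$. Put
$S'=\Sigma_0\cup\Sigma_1$. This invariant set consists of the matrices of
rank two with $X^3=0$, and $S'$-curvature corresponds to the isotropic
curvature of $M\times\R$; see \cite[Remark 2]{wil}.

\begin{lem}\label{witt}
If an invariant set $S$ has an axial element, then $\C^*S$ contains
$\Sigma_1$ or $\Sigma_2$, and the closure of $\C^*S$ contains $S'$.
\end{lem}

\begin{proof}
A nonzero real vector is not isotropic, so axial elements lie in
$\Sigma_1\cup\Sigma_2$. By Witt's extension theorem, $O(n,\C)$ acts
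transitively on the planes of a given rank. A plane of positive rank is
preserved by the reflection in any of its non-isotropic vectors, so
$SO(n,\C)$ is also transitive on such planes. This gives the first claim.

The planes of rank two are dense among all planes, because the Gram
determinant is a nonzero polynomial. Finally, let $z\wedge w\in\Sigma_0$.
Since $\dim w^\perp>n/2$, there is a non-isotropic $y\in w^\perp$, and
$(z+sy)\wedge w\in\Sigma_1$ for all small $s\ne0$. Hence the closures of
$\Sigma_1$ and of $\Sigma_2$ both contain $S'$.
\end{proof}

We quote the following theorems, all of which are also used in \cite{gms}.
The manifold is compact, connected and of dimension $n\ge4$. For closed
cones only (A) is needed.

\begin{itemize}
\item[(A)] A metric of positive $S'$-curvature converges under the
normalized Ricci flow to a metric of constant positive curvature
\cite{bre1}.
\item[(B)] The Ricci flow preserves the condition $K_g\ge0$ on $S'$. Under
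this condition, at each time $t>0$ the set $\{X\in S':K_{g(t)}(X)=0\}$ is
invariant under parallel transport \cite[Theorem 1 and Appendix]{wil},
\cite{bs}.
\item[(C)] A simply connected irreducible manifold that is neither
K\"ahler nor Einstein has holonomy $SO(n)$. This follows from Berger's
classification; see \cite[Chapters 10 and 14]{bes}.
\item[(D)] An Einstein metric of nonnegative isotropic curvature is
locally symmetric \cite{bre2}.
\item[(E)] A K\"ahler metric of positive orthogonal bisectional curvature
converges under the normalized Ricci flow to a metric of constant positive
holomorphic sectional curvature \cite{che,gz,cst}; see also \cite{wil}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{two}(ii)]
By Lemma \ref{witt}, $K_g\ge0$ on $S'$, and $K_g>0$ on $\Sigma_1$ or on
$\Sigma_2$. Let $e_1,e_2,e_3$ be orthonormal. Evaluating $K_g$ on
$e_1\wedge(e_2+ie_3)\in\Sigma_1$, or on
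$e_1\wedge e_2$ and $e_1\wedge e_3\in\Sigma_2$, we find that the sectional
curvatures satisfy
\begin{equation}\label{ric2}
K_{12}+K_{13}>0 .
\end{equation}
In particular the Ricci curvature is positive. If $n=3$, then (1) is
Hamilton's theorem \cite{ham1}, so let $n\ge4$. If $S\cup\{0\}$ is a
closed cone, Lemma \ref{witt} gives $S'\subset S$, and (1) follows from
(A).

In general, $\widetilde M$ is compact by Myers' theorem, and the
normalized flow on it is the lift of the flow on $M$. So we may assume
that $M$ is simply connected. There are three cases.

\emph{The metric is K\"ahler.} Taking $e_3=Je_2$ in \eqref{ric2} shows
that the orthogonal bisectional curvature is positive. By (E), conclusion
(2) holds.

\emph{The metric is Einstein.} Since $S_0\subset S'$, (D) shows that $M$
is a symmetric space, necessarily of compact type. Suppose that a maximal
abelian subspace $\mathfrak a\subset T_pM$ has dimension at least two.
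Choose a restricted root $\alpha$, with root space
$\mathfrak p_\alpha\subset T_pM$, and a unit vector $e_1\in\mathfrak a$
with $\alpha(e_1)=0$. Then $e_1$ commutes with
$\mathfrak a\oplus\mathfrak p_\alpha$, which has dimension at least three.
Every plane in this subspace containing $e_1$ has curvature zero, contrary
to \eqref{ric2}. So (3) holds.

\emph{The metric is neither K\"ahler nor Einstein.} Let $g(t)$ be its
Ricci flow. For small $t>0$, the metric $g(t)$ satisfies \eqref{ric2} and
is not Einstein, as these are open conditions. Nor is it K\"ahler.
Otherwise, parallel complex structures at times $t_k\to0$ would
subconverge, at a fixed point, to an orthogonal complex structure
commuting with the holonomy of $g$. Moreover $g(t)$ is irreducible: in a
product, \eqref{ric2} fails when $e_1$ is tangent to one factor and
$e_2,e_3$ to the other. By (C), the holonomy of $g(t)$ is $SO(n)$.

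Suppose that $K_{g(t)}(X)=0$ at some point for some $X\in S'$. By (B),
$K_{g(t)}$ then vanishes on the whole $SO(n)$-orbit of $X$. The average of
a curvature operator over $SO(n)$ is $\frac{\mathrm{scal}}{n(n-1)}I$, so
the scalar curvature is zero at that point. This contradicts \eqref{ric2}.
Thus $g(t)$ has positive $S'$-curvature, and (A) gives (1).
\end{proof}

We finish with two examples that explain the wording of Theorem \ref{two}.
Both use $\CP^3$ with the Fubini--Study metric. Its curvature operator is
nonnegative with image $\mathbf u(3)$, so $K_g(X)>0$ unless $XJ=-JX$.

\begin{rem}\label{r3}
In part (i) it is not enough that $S$ be closed. Let
$S=\{X\in\so(6,\C):X^2=-I\}$. This set is closed and invariant, and it has
no axial element. If $XJ=-JX$, then $X$ exchanges the two eigenspaces of
$J$, which $(\ ,\ )$ puts in duality. The skew form $(Xz,w)$ on a
three-dimensional eigenspace is degenerate, so $X$ is singular. Hence
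$\CP^3$ has positive $S$-curvature.

Suppose that $\CP^3\#\CP^3$ had such a metric. By Theorem \ref{one} its
isotropic curvature would be nonnegative. On a closed manifold of even
dimension this makes all harmonic two-forms parallel \cite[\S2]{mw}. The
generators of $H^2$ of the two summands would then be represented by
parallel forms with $\omega^3\ne0$, $\eta\ne0$ and $\omega\wedge\eta=0$.
This is impossible, because in dimension six multiplication by a
nondegenerate two-form is injective on two-forms.

For a set $S$ that is not a cone, part (i) should be applied to the closure
of $\C S$. The resulting hypotheses are exactly the two uniform lower
bounds on which the construction in \cite[\S3]{gms} relies.
\end{rem}

\begin{rem}\label{r4}
In part (ii) the universal cover is needed. Let $S\subset\so(6,\C)$ be the
orbit of $e_1\wedge e_2$, which is closed since $e_1\wedge e_2$ is
semisimple. If $X\in S$ anticommuted with $J$, then $J$ would preserve the
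kernel and the image of $X$. The image is a nondegenerate plane, and skew
maps of such a plane commute. So $X$ would also commute with $J$, forcing
$X=0$. Hence $\CP^3$ has positive $S$-curvature, and so does its quotient
by a free antiholomorphic isometric involution. The quotient is a fixed
point of the normalized flow and does not have constant curvature. It is
not K\"ahler, being nonorientable, and it is not one of the compact
symmetric spaces of rank one.
\end{rem}

\end{document}
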